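\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\RH}[1]{$(\mathrm{RH}_{#1})$}
\newcommand{\QRH}[1]{$(\mathrm{QRH}_{#1})$}
\newcommand{\MR}[1]{$(\mathrm{M}_{#1})$}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

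\begin{document}

\title[Degenerate Ornstein-Uhlenbeck equations]{A Characterization of Maximal $L^p$ Regularity for Degenerate Nonautonomous Ornstein-Uhlenbeck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p\in(1,\infty)$ we give a necessary and sufficient condition for a nonautonomous Ornstein-Uhlenbeck equation to have maximal regularity in the $L^p$ space of its invariant measure. The coefficients are bounded and measurable, and the diffusion may degenerate. For $p\ge2$ the condition is a one-sided reverse H\"older inequality along the adjoint flow. For $p<2$ that inequality is not sufficient, and its quadratic version takes its place. In the uniformly parabolic case and in the autonomous hypoelliptic case we identify the domain for all $p$. We also prove dimension-free bounds and a weak type $(1,1)$ estimate.
\end{abstract}

\maketitle

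\section{Introduction}

Consider the Ornstein-Uhlenbeck operator
\[
L\varphi(x)=\tfrac12\Tr\big(BB^*\D^2\varphi(x)\big)+\langle Ax,\D\varphi(x)\rangle,\quad x\in\R^n,
\]
with a stable drift matrix $A$, and let $\mu$ be its invariant Gaussian measure. If $BB^*$ is invertible, the domain of $L$ in $L^p(\mu)$ is $W^{2,p}(\mu)$, see \cite{Lun} for $p=2$ and \cite{MPRS} for $1<p<\infty$. The case of analytic semigroups is understood in infinite dimensions too \cite{MvN}. If $L$ is degenerate and hypoelliptic, the semigroup is not analytic. Optimal regularity in $L^2(\mu)$ is then due to Farkas and Lunardi \cite{FL}, and we know of no such result for $p\ne2$.

This paper deals with the nonautonomous operator
\begin{equation}\label{op}
\cG u=\cY u+\tfrac12\Tr\big(B(t)B^*(t)\D_x^2u\big),\qquad \cY u=\partial_tu+\langle A(t)x+f(t),\D_xu\rangle,
\end{equation}
where $A:\R\to\cL(\R^n)$, $B:\R\to\cL(\R^d,\R^n)$ and $f:\R\to\R^n$ are bounded Borel functions. It is the backward Kolmogorov operator of
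\begin{equation}\label{sde}
\mathrm dX_t=(A(t)X_t+f(t))\dd t+B(t)\dd W_t,
\end{equation}
whose transition operators we denote by $P_{s,t}$. We assume that the evolution matrix $U(t,s)$ of $x'=A(t)x$ is uniformly exponentially stable, and we set
\[
m_t=\int_{-\infty}^tU(t,r)f(r)\dd r,\qquad Q(t,s)=\int_s^tU(t,r)B(r)B^*(r)U^*(t,r)\dd r,
\]
and $Q_t=Q(t,-\infty)$. Instead of ellipticity, our standing hypothesis is
\begin{equation}\label{H}
Q_t\text{ is invertible and }B(t)B^*(t)\le\Lambda Q_t\text{ for a.e. }t,
\end{equation}
for some $\Lambda>0$. Invertibility is required for every $t$. The hypothesis holds whenever the $Q_t$ are uniformly positive definite, in particular for uniformly parabolic and for autonomous hypoelliptic operators.

Let $\nu_t=\NN_{m_t,Q_t}$ be the Gaussian measure with mean $m_t$ and covariance $Q_t$. The measure $\nu(\mathrm dt,\mathrm dx)=\nu_t(\mathrm dx)\dd t$ on $\R^{1+n}$ is invariant for the evolution semigroup
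\[
(\cP_\tau u)(t,x)=P_{t,t+\tau}u(t+\tau,\cdot)(x),\quad\tau\ge0,
\]
see \cite{DPL,GL}. We write $G_p$ for its generator in $L^p(\nu)$ and $\|\cdot\|_p$ for the norm of that space.

Geissert and Lunardi \cite[Theorem 1.1]{GL} proved that
\[
D(G_p)=W^{1,2}_p(\nu):=\{u:\ u,\ \partial_tu,\ \D_xu,\ \D_x^2u\in L^p(\nu)\}
\]
for $p=2$, if the coefficients are continuous and $\cG$ is uniformly parabolic. Geissert, Lorenzi and Schnaubelt \cite{GLS} obtained this equality for $1<p<\infty$, for uniformly parabolic operators with $A$ continuous, $f=0$ and $BB^*\in C^1_b$. Smoothing and asymptotic properties of $P_{s,t}$ in infinite dimensions are studied in \cite{Bar}.

Our purpose is to decide when the terms of \eqref{op} belong separately to $L^p(\nu)$, without ellipticity and without regularity in time. Put $\D_Bu=B^*\D_xu$ and $\D_B^2u=B^*\D_x^2u\,B$, and define
\[
W^p_B(\nu)=\{u:\ u,\ \cY u,\ \D_Bu,\ \D_B^2u\in L^p(\nu)\}.
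\]
Derivatives are taken in the sense of distributions, which is legitimate because the rough coefficients depend only on $t$. Matrix-valued derivatives are measured in the Hilbert-Schmidt norm. We shall see that $D(G_p)=W^p_B(\nu)$ is equivalent to the maximal regularity estimate
\begin{equation}\tag{$\mathrm M_p$}
\|\D_B^2u\|_p\le M\|u-\cG u\|_p,\quad u\in D(G_p).
\end{equation}

Let $\Xi$ be the $n$-dimensional space of real solutions of $\xi'=-A^*(t)\xi$, and set
\[
a_\xi(t)=|B^*(t)\xi(t)|^2,\quad\xi\in\Xi.
\]
For a bounded interval $I$, let $\av{\cdot}{I}$ denote the mean over $I$, and let $I^+=I+|I|$. The \emph{reverse H\"older condition} asks for a constant $K$ such that
\begin{equation}\tag{$\mathrm{RH}_p$}
\av{a_\xi^p}{I}^{1/p}\le K\av{a_\xi}{I^+},\quad\xi\in\Xi,\ |I|\le1,
\end{equation}
with the essential supremum on the left if $p=\infty$. The \emph{quadratic reverse H\"older condition} asks for $K$ such that
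\begin{equation}\tag{$\mathrm{QRH}_p$}
\Big\|\Big(\sum_ka_{\xi_k}^2\one_{I_k}\Big)^{1/2}\Big\|_{L^p(\R)}\le K\Big\|\Big(\sum_k\av{a_{\xi_k}}{I_k^+}^2\one_{I_k}\Big)^{1/2}\Big\|_{L^p(\R)}
\end{equation}
for all finite families of $\xi_k\in\Xi$ and intervals with $|I_k|\le1$. For a family with one element this is \RH{p}. The main result is the following.

\begin{theorem}\label{main1}
Let $1<p<\infty$. Then $D(G_p)=\{u\in L^p(\nu):\cG u\in L^p(\nu)\}$, and
\[
D(G_p)=W^p_B(\nu)\quad\Longleftrightarrow\quad(\mathrm M_p)\quad\Longleftrightarrow\quad(\mathrm{QRH}_p).
\]
If $p\ge2$, these properties are also equivalent to \RH{p}.
\end{theorem}

The second theorem concerns the constants, the endpoint $p=1$, and the role of the exponent $2$.

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(i)] If \RH{\infty} holds with constant $K$, then \MR{p} holds for every $p\in(1,\infty)$ with $M=c_p(K+\Lambda)$, where $c_p$ depends only on $p$.
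\item[(ii)] If \RH{2} holds, then \MR{p} holds for $1<p\le2$. Moreover, if $M$ is the constant in \MR{2}, then for real $h\in L^1(\nu)\cap L^2(\nu)$
\[
\nu\big(|\D_B^2R(1,G_2)h|>\lambda\big)\le2M\lambda^{-1}\|h\|_1,\quad\lambda>0.
\]
\item[(iii)] There is an operator with $n=2$ and continuous periodic coefficients which satisfies \eqref{H} and \RH{p} for all $p<2$, and for which \MR{p} fails for every $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

For the two classical families of operators we obtain the following descriptions.

\begin{theorem}\label{main3}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] $D(G_p)=W^{1,2}_p(\nu)$ if and only if $B(t)B^*(t)\ge\mu_0^2I$ a.e.\ for some $\mu_0>0$. In this case $\|\D_x^2u\|_p\le C\|u-\cG u\|_p$, where $C$ depends only on $p$, $\mu_0$ and the suprema of the operator norms of $A$ and $B$.
\item[(ii)] Let $A$, $B$ be constant, $f=0$, and $\operatorname{rank}[B,AB,\dots,A^{n-1}B]=n$. Let $\mu=\NN_{0,Q_0}$, and let $L_p$ be the generator of the Ornstein-Uhlenbeck semigroup in $L^p(\mu)$. Then
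\[
D(L_p)=\{\varphi:\ \varphi,\ \D_B\varphi,\ \D_B^2\varphi,\ \langle Ax,\D\varphi\rangle\in L^p(\mu)\}.
\]
If $k\ge1$ and $b\in\sum_{i=0}^k\operatorname{Range}(A^iB)$, then $D(L_p)\subset D(N_b^{1/(2k+1)})$, where $N_b$ is the realization in $L^p(\mu)$ of $\partial_b^*\partial_b=-\partial_b^2+\langle Q_0^{-1}b,x\rangle\partial_b$.
\end{enumerate}
\end{theorem}

Part (i) extends the domain characterizations of \cite{GL,GLS} to measurable coefficients and shows that their ellipticity assumption is necessary. Part (ii) gives $2/(2k+1)$ derivatives in the direction $b$, and is the $L^p$ counterpart of the embedding in \cite{FL}. Theorem \ref{main1} also covers operators in neither family, such as $n=1$, $A=-1$, $B(t)=|\sin t|^\alpha$ with $\alpha>0$. We do not know whether the inequality in \eqref{H} can be dropped from Theorem \ref{main1}.

For the Lebesgue measure, $L^p$ estimates for hypoelliptic operators are proved in \cite{BCLP,CZ}. Their stability under time-dependent perturbations of the diffusion, and dimension-free constants, are studied in \cite{KP,MMP}. Estimates weighted by the least eigenvalue of a degenerate diffusion matrix are in \cite{KK}. One-sided reverse H\"older inequalities for a single weight go back to \cite{CNO}, and quadratic versions of weight conditions occur in two-weight theory \cite{Vuo}.

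The proofs in \cite{FL,GL} deduce regularity from smoothing estimates by real interpolation, which requires $p=2$. We keep this scheme but replace interpolation by square functions, in the spirit of \cite{KKW}. We perform a Littlewood-Paley decomposition \emph{in time} along the paths of \eqref{sde}, using kernels supported in the future, as in \cite{Ryc}. Each piece of $u$ is then smooth in space, at a scale determined by $Q(t,s)$. The pieces are summed by a martingale argument at frozen time. The passage from $L^2$ to weak $L^1$ uses the Br\'ezis-Strauss decomposition \cite{BS}; this method is taken from \cite{OSS,BHV}.

Section 2 identifies a core and the maximal domain. Section 3 contains the smoothing estimates and the summation lemma. The reverse H\"older conditions and the counterexample are studied in Section 4. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6.

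\section{Preliminaries and notation, the maximal domain}

Functions are complex valued unless stated otherwise. The letter $c$ denotes constants that depend only on $p$, while $C$ may also depend on the data. For a matrix $V$ with columns $v_i$, $\D_V^k\varphi$ is the tensor $(\partial_{v_{i_1}}\cdots\partial_{v_{i_k}}\varphi)$, with its Euclidean norm.

We use the following classical facts for $1<p,q<\infty$.
\begin{itemize}
\item (Littlewood-Paley \cite{Ste}.) If $\chi\in C_c^\infty(\R)$ has integral zero, then $H\mapsto(2^j\chi(2^j\cdot)*H)_j$ is bounded from $L^p(\R)$ to $L^p(\R;\ell^2)$.
\item (Fefferman-Stein \cite{Ste}, \cite[\S3.2]{HNVW}.) The uncentered Hardy-Littlewood maximal operator $\cM$ and Doob's maximal operator, acting componentwise, are bounded on $L^p(\ell^q)$, with constants depending only on $p,q$.
\item The Khintchine and Burkholder-Davis-Gundy inequalities hold in Hilbert spaces, with constants depending only on $p$.
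\end{itemize}

Let $W$ be a two-sided Brownian motion on a probability space $\Omega$. The continuous process $X_t=m_t+\int_{-\infty}^tU(t,r)B(r)\dd W_r$ solves \eqref{sde}, and $X_t$ has law $\nu_t$. We write $\E_{s,x}$ for the expectation when the process is started from $x$ at time $s$. We have
\begin{equation}\label{Pst}
P_{s,t}\varphi(x)=\E\,\varphi\big(m_t+U(t,s)(x-m_s)+Z\big),\quad Z\sim\NN_{0,Q(t,s)}.
\end{equation}
Every $\xi\in\Xi$ satisfies $\xi(s)=U^*(t,s)\xi(t)$, so that
\begin{equation}\label{gram}
\langle Q(t,s)\xi(t),\xi(t)\rangle=\int_s^ta_\xi\dd r .
\end{equation}
Set $q_\xi(t)=\int_{-\infty}^ta_\xi\dd r$ and $e_\xi(t,x)=\exp\big(i\langle\xi(t),x-m_t\rangle+q_\xi(t)/2\big)$. Direct computation gives
\begin{equation}\label{exi}
\cP_\tau(\phi e_\xi)=\phi(\cdot+\tau)e_\xi,\quad\cG e_\xi=0,\quad|e_\xi|=e^{q_\xi/2},\quad|\D_B^2e_\xi|=a_\xi e^{q_\xi/2},
\end{equation}
for every bounded function $\phi=\phi(t)$ with compact support. Let $\cC$ be the linear span of the functions $\phi e_\xi$ with $\phi\in C_c^\infty(\R)$ and $\xi\in\Xi$.

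\begin{lemma}\label{core}
For $1\le p<\infty$, $\cP_\tau$ is a strongly continuous semigroup of positive contractions in $L^p(\nu)$, and $\cC$ is a core for $G_p$. If $p>1$, then $D(G_p)=\{u\in L^p(\nu):\cG u\in L^p(\nu)\}$ and $G_pu=\cG u$.
\end{lemma}

\begin{proof}
Contractivity follows from Jensen's inequality and the invariance of $\nu$. If $v\in L^{p'}(\nu)$ annihilates $\cC$, then for a.e.\ $t$ the Fourier transform of $v(t,\cdot)\nu_t$ vanishes on a dense set, so $v=0$. Thus $\cC$ is dense. By \eqref{exi}, $\cC$ is invariant, the semigroup is strongly continuous, and $G_p=\cG$ on $\cC$. Hence $\cC$ is a core. Convergence in $L^p(\nu)$ implies convergence in $L^1_{\rm loc}$, so $G_pu=\cG u$ on $D(G_p)$.

Now let $p>1$ and $u,\cG u\in L^p(\nu)$. The function $v=u-R(1,G_p)(u-\cG u)$ satisfies $\cG v=v$, and we must show that $v=0$. Let $\rho(t,\cdot)$ be the density of $\nu_t$. For $z\in\R^n$, the function $\rho_z(t,x)=\rho(t,x-U(t,0)z)$ solves the Fokker-Planck equation $\cG^*\rho_z=0$. It is locally Lipschitz in $t$. Locally uniformly in $t$, it is bounded by $Ce^{C|x|}\rho$, and so are $\partial_t\rho_z$, $\D_x\rho_z$ and $\D_x^2\rho_z$. After a cutoff in $x$ and a mollification in $t$, we may therefore test the equation with $\phi(t)\rho_z$, $\phi\in C_c^\infty(\R)$. This shows that $F_z(t)=\int v\rho_z\dd x$ satisfies $F_z'=F_z$. By H\"older's inequality,
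\[
|F_z(t)|\le\|v(t,\cdot)\|_{L^p(\nu_t)}\exp\big(\tfrac{p'-1}2|Q_t^{-1/2}U(t,0)z|^2\big).
\]
The exponential is bounded for $t\ge0$, because $Q_t\ge U(t,0)Q_0U^*(t,0)$. Thus $F_z\in L^p(0,\infty)$, which forces $F_z=0$. Taking $z\in\mathbb Q^n$, we find that for a.e.\ $t$ the two-sided Laplace transform of $v(t,\cdot)\nu_t$ vanishes on a dense set. Hence $v=0$.
\end{proof}

\section{Smoothing properties of the evolution semigroup}

In this section $1<p<\infty$ and $r=(1+\min\{p,2\})/2$, so that $1<r<\min\{p,2\}$.

\begin{lemma}\label{gauss}
Let $Z\sim\NN_{0,\Sigma}$, and suppose that $\theta VV^*\le\Sigma$ with $\theta>0$. For $\Phi\in C_b^\infty(\R^n)$ and $0\le k\le3$,
\[
|\D_V^k\,\E\Phi(x+Z)|\le c\,\theta^{-k/2}\big(\E|\Phi(x+Z)|^r\big)^{1/r}.
\]
\end{lemma}

\begin{proof}
We may take $\Phi$ real. Write $Z=Z'+\theta^{1/2}V\zeta$, where $\zeta$ is a standard Gaussian vector independent of $Z'$. Integration by parts in $\zeta$ gives
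\[
\theta^{k/2}\D_V^k\,\E\Phi(x+Z)=\E[\Phi(x+Z)H_k(\zeta)],\qquad H_k(y)=(-1)^ke^{|y|^2/2}\D^ke^{-|y|^2/2}.
\]
For a tensor $T$ with $|T|=1$, the variable $\langle T,H_k(\zeta)\rangle$ lies in the $k$-th Wiener chaos and has $L^2$ norm at most $\sqrt{k!}$. By hypercontractivity \cite[Theorem 5.10]{Jan}, its $L^{r'}$ norm is at most $(r'-1)^{k/2}\sqrt{k!}$. We conclude by H\"older's inequality.
\end{proof}

The next lemma sums functions that live on lacunary scales.

\begin{lemma}\label{sum}
Let $\gamma=\NN_{m,Q}$ and $VV^*\le\Lambda Q$, and let $\|\cdot\|$ be the norm of $L^p(\gamma)$.
\begin{enumerate}
\item[(a)] $\|\D_Vw\|\le c(\Lambda^{1/2}\|w\|+\Lambda^{-1/2}\|\D_V^2w\|)$ for $w\in C_b^\infty(\R^n)$.
\item[(b)] Let $0<\delta<1$ and $0<\theta_{j+1}\le\delta\theta_j$. Let $w=\sum_{j=0}^Nw_j$, where $w_j\in C_b^\infty(\R^n)$ and
\[
|w_j|\le\theta_jF_j,\qquad|\D_V^3w_j|\le\theta_j^{-1/2}F_j
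\]
with $F_j\in C_b(\R^n)$. Then, with a constant depending only on $p$ and $\delta$,
\[
\|\D_V^2w\|\le c_{p,\delta}\Big(\Big\|\Big(\sum_jF_j^2\Big)^{1/2}\Big\|+\Lambda\|w\|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\sigma_0=1/\Lambda$. Take $Y_0\sim\NN_{m,Q-\sigma_0VV^*}$ and an independent Brownian motion $\beta$, and put $Y_\sigma=Y_0+V\beta_\sigma$. Then $Y_{\sigma_0}$ has law $\gamma$. Let $T_\sigma\varphi(x)=\E\varphi(x+V\beta_\sigma)$. By It\^o's formula,
\[
\D_V^kw(Y_{\sigma_0})=\D_V^kT_{\sigma_0}w(Y_0)+\int_0^{\sigma_0}\D_V^{k+1}T_{\sigma_0-\sigma}w(Y_\sigma)\dd\beta_\sigma,\quad k=1,2.
\]
We estimate the first term by Lemma \ref{gauss} and Jensen's inequality, and the second by the Burkholder-Davis-Gundy inequality. This gives
\begin{equation}\label{bdg}
\|\D_V^kw\|\le c\Lambda^{k/2}\|w\|+c(\E S_k^p)^{1/p},\qquad S_k^2=\int_0^{\sigma_0}|\D_V^{k+1}T_\sigma w(Y_{\sigma_0-\sigma})|^2\dd\sigma.
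\end{equation}
For a bounded continuous $F$ set $F^*=\sup_{0\le\sigma\le\sigma_0}\big(T_\sigma|F|^r(Y_{\sigma_0-\sigma})\big)^{1/r}$. Then $(F^*)^r$ is the maximal function of the martingale with final value $|F(Y_{\sigma_0})|^r$. Since $S_1\le\sigma_0^{1/2}(\D_V^2w)^*$, part (a) follows from Doob's inequality.

For (b), we let the derivatives fall either on $w_j$ or, through Lemma \ref{gauss}, on $T_\sigma$. With $\omega(y)=\min\{y^{1/2},y^{-1}\}$ we get
\[
|\D_V^3T_\sigma w_j(Y_{\sigma_0-\sigma})|\le c\min\{\theta_j^{-1/2},\sigma^{-3/2}\theta_j\}F_j^*=c\,\sigma^{-1/2}\omega(\sigma/\theta_j)F_j^*.
\]
The sum $\sum_j\omega(\sigma/\theta_j)$ is bounded in terms of $\delta$, and $\int_0^\infty\omega(y)\dd y/y=3$. The Cauchy-Schwarz inequality therefore yields $S_2^2\le c_{p,\delta}\sum_j(F_j^*)^2$. It remains to apply Doob's inequality in $L^{p/r}(\ell^{2/r})$ and to use \eqref{bdg}.
\end{proof}

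\begin{lemma}\label{smooth}
Let $\chi\in C_c^\infty(\R)$ be supported in $[2,8]$. For $h\in\cC$ and $\tau>0$ set
\[
v=\frac1\tau\int_0^\infty\chi(\sigma/\tau)\cP_\sigma h\dd\sigma,\qquad g(s)=\frac1\tau\int_0^\infty\chi(\sigma/\tau)h(s+\sigma,X_{s+\sigma})\dd\sigma .
\]
Fix $s\in\R$, and suppose that the matrix $V$ and the number $\theta>0$ satisfy
\begin{equation}\label{scale}
\theta\,|V^*\xi(s)|^2\le\int_s^{s+2\tau}a_\xi\dd t,\quad\xi\in\Xi.
\end{equation}
Then $|\D_V^kv(s,x)|\le c\,\theta^{-k/2}(\E_{s,x}|g(s)|^r)^{1/r}$ for $0\le k\le3$.
\end{lemma}

\begin{proof}
Let $t=s+2\tau$. The variable $g(s)$ depends only on the path after time $t$, and $\Phi(y)=\E_{t,y}\,g(s)$ belongs to $C_b^\infty(\R^n)$. The Markov property and Jensen's inequality give $v(s,\cdot)=P_{s,t}\Phi$ and $P_{s,t}|\Phi|^r(x)\le\E_{s,x}|g(s)|^r$. By \eqref{gram}, condition \eqref{scale} means that $\theta\,U(t,s)VV^*U^*(t,s)\le Q(t,s)$. Apply Lemma \ref{gauss} to \eqref{Pst}, with the matrix $U(t,s)V$.
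\end{proof}

We now define the decomposition. Fix a real $\phi\in C^\infty([0,\infty))$ with $\phi=1$ on $[0,4]$, $\phi=0$ on $[8,\infty)$ and $\int_0^\infty\phi=0$. Then $\psi(\sigma)=\phi(\sigma)-\phi(2\sigma)$ is supported in $[2,8]$ and has integral zero. Let $\tau_j=2^{-j}$, $j\ge0$. For $u\in\cC$ set
\[
u_j=-\int_0^\infty\psi(\sigma/\tau_j)\cP_\sigma\cG u\dd\sigma,\qquad u_*=-\int_0^\infty\phi'(\sigma)\cP_\sigma u\dd\sigma .
\]
Since $\sum_j\psi(\sigma/\tau_j)=\phi(\sigma)$ for $\sigma>0$, an integration by parts gives
\begin{equation}\label{dec}
u=u_*+\sum_{j\ge0}u_j .
\end{equation}
By \eqref{exi}, the series converges uniformly together with all its space derivatives. Put
\[
H(t)=\cG u(t,X_t),\qquad g_j(s)=\frac1{\tau_j}\int_0^\infty\psi(\sigma/\tau_j)H(s+\sigma)\dd\sigma,
\]
and $\Gamma_j(s,x)=(\E_{s,x}|g_j(s)|^r)^{1/r}$. If \eqref{scale} holds with $\tau=\tau_j$, Lemma \ref{smooth} gives
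\begin{equation}\label{uj}
|\D_V^ku_j(s,x)|\le c\,\tau_j\theta^{-k/2}\Gamma_j(s,x),\quad0\le k\le3.
\end{equation}
By Minkowski's inequality in $\ell^{2/r}$ and Jensen's inequality with exponent $p/r$,
\begin{equation}\label{mink}
\Big\|\Big(\sum_j\lambda_j^2\Gamma_j(s,\cdot)^2\Big)^{1/2}\Big\|_{L^p(\nu_s)}\le\Big\|\Big(\sum_j\lambda_j^2|g_j(s)|^2\Big)^{1/2}\Big\|_{L^p(\Omega)}
\end{equation}
for all real numbers $\lambda_j$. Finally, set $\tilde g_j=|g_j|+\tau_j|g_j'|$. Both $\psi$ and $\psi'$ have integral zero, so on every path
\begin{equation}\label{LP}
\Big\|\Big(\sum_j\tilde g_j^2\Big)^{1/2}\Big\|_{L^p(\R)}\le c\|H\|_{L^p(\R)},\qquad\text{while}\qquad\E\|H\|_{L^p(\R)}^p=\|\cG u\|_p^p.
\end{equation}

\section{The reverse H\"older conditions}

For $s\in I$, let $\kappa_I(s)\in[0,\infty]$ be the infimum of the numbers $\kappa\ge0$ such that $a_\xi(s)\le\kappa\av{a_\xi}{I^+}$ for all $\xi\in\Xi$. It is enough to test a countable dense set of $\xi$, so $\kappa_I$ is measurable. Let $\cD_j$ be the family of dyadic intervals of length $\tau_j$, and let $\cD=\bigcup_{j\ge0}\cD_j$. We denote by $\cK_p\in[0,\infty]$ the best constant in
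\begin{equation}\label{Kp}
\Big\|\Big(\sum_{I\in\cD}\lambda_I^2\kappa_I^2\one_I\Big)^{1/2}\Big\|_{L^p(\R)}\le\cK_p\Big\|\Big(\sum_{I\in\cD}\lambda_I^2\one_I\Big)^{1/2}\Big\|_{L^p(\R)},\quad\lambda_I\ge0.
\end{equation}

\begin{lemma}\label{weights}
Let $1<p<\infty$. If \RH{\infty} holds with constant $K$, then $\cK_p\le K$. If \QRH{p} holds, or if $p\ge2$ and \RH{p} holds, then $\cK_p<\infty$.
\end{lemma}

\begin{proof}
In the first case $\kappa_I\le K$ a.e.\ on $I$. For the other two, choose a basis $\xi_{I,1},\dots,\xi_{I,n}$ of $\Xi$ that diagonalizes the quadratic form $\xi\mapsto\av{a_\xi}{I^+}$, with diagonal entries $0$ or $1$. By \RH{p}, a basis vector with entry $0$ has $a_\xi=0$ a.e.\ on $I$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{basis}
\kappa_I\le\sum_{i=1}^na_{\xi_{I,i}}\quad\text{a.e. on }I.
\end{equation}
If \QRH{p} holds, we apply it for each $i$ to the vectors $\lambda_I^{1/2}\xi_{I,i}$, and we obtain $\cK_p\le nK$.

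Suppose now that $p\ge2$ and that \RH{p} holds. For $p=2$, \eqref{Kp} is immediate from \eqref{basis}. Let $p>2$. We first show that \RH{q} holds for some $q>p$. Let $a=a_\xi$, and let $2I$ be the concentric double of $I$. Applying \RH{p} to the two halves of $I$, we get $\av{a^p}{I}^{1/p}\le4K\av{a}{2I}$ for $|I|\le1$. Gehring's lemma, in the form of \cite[Ch.~V, Proposition 1.1]{Gia}, then provides $q>p$ and $C$, depending only on $p$ and $K$, such that $\av{a^q}{I}^{1/q}\le C\av{a^p}{2I}^{1/p}$ for $|I|\le1$. The interval $2I$ is covered by $I$ and its two neighbours. Using \RH{p} on these three intervals, and then $\av{a}{J}\le K\av{a}{J^+}$, we get $\av{a^q}{I}^{1/q}\le C\av{a}{I^{++}}$. Applied to the two halves of $I$, this is \RH{q}.

By \eqref{basis} we now have $\av{\kappa_I^q}{I}\le C$. Let $t=(q/2)'<(p/2)'$. For $w\ge0$, H\"older's inequality gives
\[
\sum_I\lambda_I^2\int_I\kappa_I^2w\le C\sum_I\lambda_I^2|I|\av{w^t}{I}^{1/t}\le C\int_\R\Big(\sum_I\lambda_I^2\one_I\Big)\cM(w^t)^{1/t}.
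\]
Since $\|\cM(w^t)^{1/t}\|_{L^{(p/2)'}}\le C\|w\|_{L^{(p/2)'}}$, \eqref{Kp} follows by duality.
\end{proof}

Below the exponent $2$ the two conditions differ.

\begin{proposition}\label{example}
There is a continuous $1$-periodic function $y$ such that $A=-I$, $f=0$ and $B=(1,y)^*\in\cL(\R,\R^2)$ satisfy \eqref{H} and \RH{p} for all $p<2$, but do not satisfy \QRH{p} for any $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\zeta(t)=\operatorname{dist}(t,\Z)$, and let $w=2^{i/4}$ where $2^{-i-1}<\zeta\le2^{-i}$. Thus $w$ is comparable to $\zeta^{-1/4}$, and $w\notin L^4(0,1)$. The truncation $w_k=\min\{w,2^{k/4}\}\ge1$ is constant inside each dyadic interval of length $2^{-k}$, and its values on adjacent ones differ by a factor of at most $2$. For $q<4$ and every interval $J$,
\begin{equation}\label{A1}
\av{w_k^q}{J}^{1/q}\le C_q\inf_Jw_k .
\end{equation}
Indeed, this holds for $\zeta^{-1/4}$ and is preserved by truncation.

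Choose $c_k>0$, $k\ge1$, with $\sum_{i>k}2^{i/4}c_i\le c_k/100$. Set $\delta_0=2$ and $s_0=0$. For $k\ge1$, choose inductively a power $\ell_k$ of $2$ so small that
\[
\ell_k\le\delta_{k-1}/4,\qquad\ell_k\Lip(s_{k-1})\le c_k/2,
\]
and define
\[
\delta_k=2^{-k-1}\ell_k,\quad W_k(t)=w_k(t/\ell_k),\quad Z_k(t)=W_k(t)\zeta(t/\delta_k),\quad s_k=s_{k-1}+c_kZ_k .
\]
The function $Z_k$ is Lipschitz, since $\zeta(t/\delta_k)$ vanishes at the jumps of $W_k$. Let $y=\lim s_k$. Then $|y-s_k|\le c_k/100$ for $k\ge1$. On each dyadic interval of length $\delta_k/2$ the function $s_k$ is monotone, and
\begin{equation}\label{slope}
\tfrac12c_kW_k/\delta_k\le|s_k'|\le\tfrac32c_kW_k/\delta_k .
\end{equation}
The elements of $\Xi$ are $\xi=e^t\eta$, with $a_\xi=e^{2t}(\eta_1+\eta_2y)^2$. As $y$ is periodic and not constant, the $Q_t$ are uniformly positive definite, and \eqref{H} holds.

\emph{Condition \RH{p} holds for $1\le p<2$.} Let $\osc_J\varphi=\inf_{z\in\R}\av{|\varphi-z|^2}{J}^{1/2}$. If $\varphi$ is monotone on $J$ with $|\varphi'|\ge S$, then $\osc_J\varphi\ge S|J|/\sqrt{12}$. Given $|I|\le1$, let $\hat I=I\cup I^+$, and choose $k\ge0$ with $\delta_{k+1}\le|I|<\delta_k$. Set
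\[
S=c_k\delta_k^{-1}\inf_{\hat I}W_k\quad(S=0\text{ if }k=0),\qquad T=c_{k+1}\inf_{\hat I}W_{k+1}.
\]
The function $W_k$ varies on $\hat I$ by a factor of at most $2$, so $S/2\le|s_k'|\le3S$ there. By \eqref{A1}, $\av{|y-s_k|^{2p}}{\hat I}^{1/(2p)}\le CT$. Hence there is $z_0\in\R$ with
\[
\av{|y-z_0|^{2p}}{\hat I}^{1/(2p)}\le C(S|I|+T).
\]
The dyadic intervals $J\subset I^+$ of length $\delta_{k+1}/2$ cover at least a third of $I^+$. On each of them \eqref{slope} gives $\osc_Jy\ge T/(4\sqrt{12})-T/100\ge T/20$. Therefore $T\le C\osc_{I^+}y$. Moreover $s_k$ is monotone on a subinterval of $I^+$ of length $|I|/3$, so
\[
S|I|\le C\osc_{I^+}s_k\le C(\osc_{I^+}y+T)\le C\osc_{I^+}y .
\]
Thus $\av{|y-z_0|^{2p}}{\hat I}^{1/(2p)}\le C\osc_{I^+}y$. For any $z\in\R$, the triangle inequality in $L^2(I^+)$ now gives $|z-z_0|\le C\av{|y-z|^2}{I^+}^{1/2}$. It follows that $\av{|y-z|^{2p}}{I}^{1/p}\le C\av{|y-z|^2}{I^+}$, which proves \RH{p}.

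\emph{Condition \QRH{p} fails.} For each dyadic $I\subset[0,1)$ of length $\ell_k$, let $z_I=s_{k-1}(\inf I)$ and $\xi_I=c_k^{-1}e^t(-z_I,1)$. On $\hat I$ we have $|y-z_I-c_kZ_k|\le2c_k$. Consequently
\[
\av{a_{\xi_I}}{I^+}\le C,\qquad a_{\xi_I}\ge(Y_k/4-2)_+^2\ \text{ on }I,
\]
where $Y_k=W_k\one_{\{\zeta(\cdot/\delta_k)\ge1/4\}}$. Applied to all these intervals with $k\le L$, \QRH{p} would give
\[
\Big\|\Big(\frac1L\sum_{k=1}^L(Y_k/4-2)_+^4\Big)^{1/2}\Big\|_{L^p(0,1)}\le C,\quad L\ge1.
\]
The $Y_k$ depend on disjoint blocks of binary digits, so they are independent random variables on $(0,1)$. For $k\ge N$, the variable $\min\{Y_k,2^{N/4}\}$ is distributed as $w_N$ times an independent fair $\{0,1\}$-valued variable. The strong law of large numbers and Fatou's lemma then give $\int_0^1(w_N/4-2)_+^4\le C$ for every $N$. This contradicts $w\notin L^4(0,1)$.
\end{proof}

\section{The domain of $G_p$}

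The two implications of Theorem \ref{main1} rest on the following two propositions.

\begin{proposition}\label{suff}
If $1<p<\infty$ and $\cK_p<\infty$, then
\[
\|\D_B^2u\|_p\le c\,\cK_p\|\cG u\|_p+c\,(\cK_p+\Lambda)\|u\|_p,\quad u\in D(G_p).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{core} we may assume that $u\in\cC$, and we use the decomposition \eqref{dec}. Set $\kappa_j=\sum_{I\in\cD_j}\kappa_I\one_I$, which is finite a.e. Let $\alpha=(1+1/r)/2$, so that $1/r<\alpha<1$, and define
\[
\tilde\kappa_j(s)=\max_{0\le i\le j}2^{-\alpha(j-i)}\kappa_i(s).
\]

\emph{Step 1: fixed time.} Fix $s$ such that all $\kappa_j(s)$ are finite and the inequality in \eqref{H} holds. We may assume that $B(s)\neq0$, so that all $\kappa_j(s)$ are positive. The numbers $\theta_j=\tau_j/\tilde\kappa_j(s)$ satisfy $\theta_{j+1}\le2^{\alpha-1}\theta_j$. If $s\in I\in\cD_j$, then
\[
\theta_ja_\xi(s)\le\int_{I^+}a_\xi\le\int_s^{s+2\tau_j}a_\xi,\quad\xi\in\Xi.
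\]
So \eqref{uj} holds with $V=B(s)$ and $\theta=\theta_j$, and it reads
\[
|\D_B^ku_j(s,\cdot)|\le c\,\theta_j^{1-k/2}\tilde\kappa_j(s)\Gamma_j(s,\cdot).
\]
We apply Lemma \ref{sum}(b) with $\gamma=\nu_s$ to the partial sums of $\sum u_j(s,\cdot)$ and pass to the limit. Then we use \eqref{mink} and integrate in $s$. Since $\|u_*\|_p\le c\|u\|_p$, we obtain
\begin{equation}\label{step1}
\|\D_B^2(u-u_*)\|_p\le c\Big\|\Big(\sum_j\tilde\kappa_j^2|g_j|^2\Big)^{1/2}\Big\|_{L^p(\R\times\Omega)}+c\Lambda\|u\|_p .
\end{equation}

\emph{Step 2: fixed path.} For $J\in\cD_j$ we have $\sup_J|g_j|\le\av{\tilde g_j}{J}\le\av{\tilde g_j^r}{J}^{1/r}$. Hence, for $I\in\cD_i$ and $m\ge0$,
\[
\sup_I|g_{i+m}|\le2^{m/r}\av{\tilde g_{i+m}^r}{I}^{1/r}\le2^{m/r}\inf_I\cM(\tilde g_{i+m}^r)^{1/r}.
\]
We use in turn the bound $\tilde\kappa_j\le\sum_{m=0}^j2^{-\alpha m}\kappa_{j-m}$, inequality \eqref{Kp} with $\lambda_I=\sup_I|g_{i+m}|$, the Fefferman-Stein inequality in $L^{p/r}(\ell^{2/r})$, and \eqref{LP}:
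\begin{align*}
\Big\|\Big(\sum_j\tilde\kappa_j^2|g_j|^2\Big)^{1/2}\Big\|_{L^p(\R)}
&\le\sum_{m\ge0}2^{-\alpha m}\Big\|\Big(\sum_i\kappa_i^2|g_{i+m}|^2\Big)^{1/2}\Big\|_{L^p(\R)}\\
&\le\cK_p\sum_{m\ge0}2^{(1/r-\alpha)m}\Big\|\Big(\sum_j\cM(\tilde g_j^r)^{2/r}\Big)^{1/2}\Big\|_{L^p(\R)}\\
&\le c\,\cK_p\|H\|_{L^p(\R)}.
\end{align*}
Taking $p$-th moments, we bound the first term on the right of \eqref{step1} by $c\,\cK_p\|\cG u\|_p$.

\emph{Step 3: the remainder.} Lemma \ref{smooth} with $\chi=-\phi'$, $h=u$, $\tau=1$ and $\theta=1/\kappa_0(s)$ gives
\[
\|\D_B^2u_*(s,\cdot)\|_{L^p(\nu_s)}^p\le c\,\kappa_0(s)^p\int_{s+4}^{s+8}\|u(t,\cdot)\|_{L^p(\nu_t)}^p\dd t .
\]
By \eqref{Kp}, $\int_I\kappa_0^p\le\cK_p^p$ for each $I\in\cD_0$. Summing over these intervals, we get $\|\D_B^2u_*\|_p\le c\,\cK_p\|u\|_p$.
\end{proof}

\begin{proposition}\label{nec}
If $1<p<\infty$, then \MR{p} implies \QRH{p}.
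\end{proposition}

\begin{proof}
By \eqref{exi}, for every bounded $\chi=\chi(t)$ with compact support,
\begin{equation}\label{res}
R(1,G_p)(\chi e_\xi)(s,x)=e_\xi(s,x)\int_s^\infty e^{s-t}\chi(t)\dd t .
\end{equation}
Let $s<s'<t\le s+2$, and suppose first that $\int_s^ta_\xi\le1$, so that $q_\xi$ varies by at most $1$ on $[s,t]$. We apply \MR{p} to \eqref{res} with $\chi=\one_{(s',t)}$, keeping only the times in $(s,s')$ on the left. This gives $(t-s')\|a_\xi\|_{L^p(s,s')}\le M'(t-s')^{1/p}$, with $M'=e^{5/2}M$. By homogeneity, for every $\xi\in\Xi$,
\begin{equation}\label{hardy}
\|a_\xi\|_{L^p(s,s')}\le M'(t-s')^{-1/p'}\int_s^ta_\xi .
\end{equation}
If $s'-s\le(2M')^{-p'}(t-s')$, then H\"older's inequality and \eqref{hardy} give $\int_s^{s'}a_\xi\le\frac12\int_s^ta_\xi$, that is, $\int_s^ta_\xi\le2\int_{s'}^ta_\xi$. Iterating this a fixed number of times with $t=\sup I^+$, we obtain
\begin{equation}\label{doubling}
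\int_{I\cup I^+}a_\xi\le C\int_{I^+}a_\xi,\quad\xi\in\Xi,\ |I|\le1.
\end{equation}

Now take a finite family $(\xi_k,I_k)$ and set $\lambda_k=\av{a_{\xi_k}}{I_k^+}$. By \eqref{doubling} we may discard the indices with $\lambda_k=0$. Let $\eta_k=(\lambda_k|I_k|)^{-1/2}\xi_k$. Again by \eqref{doubling}, $q_{\eta_k}$ varies by at most $C$ on $I_k\cup I_k^+$. Define
\[
h_k=\lambda_k\exp\big(-q_{\eta_k}(\sup I_k)/2\big)\one_{I_k^+}e_{\eta_k}.
\]
From \eqref{exi} and \eqref{res} we get, for all $x$,
\[
|h_k|\le C\lambda_k\one_{I_k^+},\qquad a_{\xi_k}\one_{I_k}=\lambda_k|I_k|a_{\eta_k}\one_{I_k}\le C|\D_B^2R(1,G_p)h_k| .
\]
We apply \MR{p} to $R(1,G_p)\sum\pm h_k$ and average over the signs. By Khintchine's inequality,
\[
\Big\|\Big(\sum_ka_{\xi_k}^2\one_{I_k}\Big)^{1/2}\Big\|_{L^p(\R)}\le C\Big\|\Big(\sum_k\lambda_k^2\one_{I_k^+}\Big)^{1/2}\Big\|_{L^p(\R)}.
\]
Since $\one_{I^+}\le2\cM\one_I$, the Fefferman-Stein inequality gives \QRH{p}.
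\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The first assertion is contained in Lemma \ref{core}. Together with $\cG=\cY+\frac12\Tr\D_B^2$, it gives $W_B^p(\nu)\subset D(G_p)$.

If equality holds, \MR{p} follows from the closed graph theorem. Conversely, assume \MR{p}. By Lemma \ref{sum}(a), $\|\D_Bu\|_p\le C\|u-\cG u\|_p$ on $\cC$, and hence on $D(G_p)$. Also $\cY u=\cG u-\frac12\Tr\D_B^2u\in L^p(\nu)$. So $D(G_p)=W^p_B(\nu)$.

By Proposition \ref{nec}, \MR{p} implies \QRH{p}, which in turn implies \RH{p}. By Lemma \ref{weights}, $\cK_p<\infty$ if \QRH{p} holds, or if \RH{p} holds and $p\ge2$. In that case Proposition \ref{suff} and the inequality $\|u\|_p\le\|u-\cG u\|_p$ give \MR{p} with $M=c(\cK_p+\Lambda)$. \qed

\medskip
Theorem \ref{main1} also yields maximal regularity for periodic and for Cauchy problems. Assume \MR{p}. If $u$ and $\cG u$ are in $L^p(\nu)$ locally in time, then $\chi u\in W_B^p(\nu)$ for every $\chi\in C_c^\infty(\R)$. This applies to periodic solutions. If $h\in L^p(\nu)$ vanishes for $t\notin(T_1,T_2)$, then $u=-e^{-t}R(1,G_p)(e^th)$ solves $\cG u=h$, vanishes for $t>T_2$, and belongs to $W_B^p(\nu)$ locally in time.

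\subsection{Proof of Theorem \ref{main2}}
Part (i) follows from the value of $M$ just found and from Lemma \ref{weights}. Part (iii) follows from Proposition \ref{example} and Theorem \ref{main1}.

For (ii), note that \MR{2} holds by Theorem \ref{main1}. The Br\'ezis-Strauss theorem \cite[Theorem 1]{BS} applies to $I-G_1$, because $\cP_\tau$ is a strongly continuous Markov semigroup of contractions in $L^1(\nu)$; see also \cite[Theorem 2.1]{BHV}. For real $h\in L^1(\nu)$ and $\alpha>0$ it provides $v\in D(G_1)$ and $g$ such that
\[
h=v-G_1v+g,\qquad\|g\|_1\le\|h\|_1,\qquad|g|\le\alpha,\qquad|g|=\alpha\ \text{ a.e. on }\{v\ne0\}.
\]
Thus $\nu(v\ne0)\le\|h\|_1/\alpha$ and $\|g\|_2^2\le\alpha\|h\|_1$. If also $h\in L^2(\nu)$, then $v=R(1,G_2)(h-g)\in W_B^2(\nu)$.

For a.e.\ $t$, the function $v(t,\cdot)$ has locally integrable first and second weak derivatives along the columns of $B(t)$. A weak directional derivative vanishes a.e.\ on the zero set of the function. Applying this twice, we get $\D_B^2v=0$ a.e.\ on $\{v=0\}$. Since $R(1,G_2)h=v+R(1,G_2)g$, Chebyshev's inequality gives
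\[
\nu\big(|\D_B^2R(1,G_2)h|>\lambda\big)\le\big(\alpha^{-1}+M^2\alpha\lambda^{-2}\big)\|h\|_1 .
\]
The choice $\alpha=\lambda/M$ gives the weak type estimate. For $1<p<2$, \MR{p} follows on $\cC$ by Marcinkiewicz interpolation, and then on $D(G_p)$ by Lemma \ref{core}. \qed

\section{Proof of Theorem \ref{main3}}

We use the inequality
\begin{equation}\label{moment}
\||x|\varphi\|_{L^p(\NN_{0,I})}\le C\big(\|\varphi\|_{L^p(\NN_{0,I})}+\|\D\varphi\|_{L^p(\NN_{0,I})}\big),
\end{equation}
where $C$ depends on $p$ and on the dimension, see \cite[Lemma 2.3]{MPRS}.

\subsection{The uniformly parabolic case}
Suppose that $BB^*\ge\mu_0^2I$ a.e. Since $|\xi(s)|\le e^{\|A\|_\infty|t-s|}|\xi(t)|$, condition \RH{\infty} holds with $K=e^{4\|A\|_\infty}\|B\|_\infty^2\mu_0^{-2}$. Moreover $Q_t\ge\mu_0^2e^{-2\|A\|_\infty}I$, so \eqref{H} holds with $\Lambda=K$. We have $|\D_xu|\le\mu_0^{-1}|\D_Bu|$ and $|\D_x^2u|\le\mu_0^{-2}|\D_B^2u|$ for $u\in\cC$. Hence Theorem \ref{main2}(i) gives the stated estimate, and $\D_xu,\D_x^2u\in L^p(\nu)$ for all $u\in D(G_p)$.

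The functions $m_t$, $Q_t$ and $Q_t^{-1}$ are bounded, so \eqref{moment} holds for $\nu_t$ uniformly in $t$. Therefore $\cY u-\partial_tu\in L^p(\nu)$ whenever $\D_xu,\D_x^2u\in L^p(\nu)$. This shows that $D(G_p)=W_B^p(\nu)=W^{1,2}_p(\nu)$.

Conversely, if $D(G_p)=W^{1,2}_p(\nu)$, then \MR{p} holds with $\D_x^2$ in place of $\D_B^2$, by the closed graph theorem. The proof of \eqref{hardy} gives
\[
\||\xi|^2\|_{L^p(s,s')}\le M'(t-s')^{-1/p'}\int_s^ta_\xi .
\]
Take $s'=(s+t)/2$ and let $t\downarrow s$. At every Lebesgue point $s$ of $BB^*$ we obtain $|\xi(s)|^2\le2M'|B^*(s)\xi(s)|^2$ for all $\xi\in\Xi$. This proves (i).

\subsection{The hypoelliptic case}
Here $\nu_t=\mu$ for all $t$, and \eqref{H} holds by the rank condition. For $e\in\R^d$ and $\xi\in\Xi$, the function $z(t)=\langle Be,\xi(t)\rangle$ satisfies $z^{(i)}=(-1)^i\langle A^iBe,\xi\rangle$. By the Cayley-Hamilton theorem it solves a fixed monic linear differential equation of order $n$ with constant coefficients. The rescaled function $\tilde z(t)=z(s+\tau t)$ solves a similar equation, whose coefficients are continuous in $\tau\in[0,1]$. A nonzero solution cannot vanish on $[1,2]$. By compactness, $\sup_{[0,1]}|\tilde z^{(i)}|^2\le C_i\int_1^2\tilde z^2$, uniformly in $\tau$. Consequently, for $k\ge0$ and $b\in\sum_{i\le k}\operatorname{Range}(A^iB)$,
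\begin{equation}\label{kalman}
\sup_I\,\langle b,\xi\rangle^2\le C_0|I|^{-2k}\av{a_\xi}{I^+},\quad\xi\in\Xi,\ |I|\le1,
\end{equation}
with $C_0$ depending on $b$. The case $k=0$ gives \RH{\infty}, so $D(G_p)=W_B^p(\nu)$.

Fix a nonzero $\chi\in C_c^\infty(\R)$. We have $\cP_\tau(\chi\varphi)=\chi(\cdot+\tau)e^{\tau L_p}\varphi$ for $\varphi\in L^p(\mu)$. Hence $\varphi\in D(L_p)$ if and only if $\chi\varphi\in D(G_p)$. This gives the description of $D(L_p)$.

Now let $k\ge1$, $b\ne0$, $\alpha=1/(2k+1)$ and $N=N_b$. Let $u\in\cC$, and set $\theta_j=\tau_j^{2k+1}/C_0$. By \eqref{kalman}, condition \eqref{scale} holds with $V=b$, $\tau=\tau_j$ and $\theta=\theta_j$. So \eqref{uj} gives
\[
|\partial_b^lu_j|\le C\theta_j^{\alpha-l/2}\Gamma_j,\quad l=0,1,2.
\]
In suitable linear coordinates $\mu$ is the standard Gaussian measure and $N$ is a positive multiple of $-\partial_1^2+x_1\partial_1$. The one-dimensional case of \eqref{moment} therefore gives
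\[
\|Nv\|_{L^p(\mu)}\le C\big(\|\partial_b^2v\|_{L^p(\mu)}+\|\partial_bv\|_{L^p(\mu)}\big).
\]
By Khintchine's inequality this also holds for $\ell^2$-valued $v$. For fixed $s$, the functions $v_j=\theta_j^{-\alpha}(1+\theta_jN)u_j(s,\cdot)$ thus satisfy
\begin{equation}\label{vj}
\Big\|\Big(\sum_j|v_j|^2\Big)^{1/2}\Big\|_{L^p(\mu)}\le C\Big\|\Big(\sum_j\Gamma_j(s,\cdot)^2\Big)^{1/2}\Big\|_{L^p(\mu)}.
\end{equation}
Moreover $N^\alpha u_j(s,\cdot)=F(\theta_jN)v_j$, where $F(z)=z^\alpha/(1+z)$.

The operator $-N$ generates a symmetric Markov semigroup. By \cite{Cow}, $\|m(N)\|_{\cL(L^{p'}(\mu))}\le C\sup|m|$ for every bounded holomorphic $m$ on the sector $|\arg z|<3\pi/4$, with the convention $m(0)=0$. Since $0<\alpha<1$ and $(\theta_j)$ is geometric, the finite sums $\sum\pm F(\theta_jz)$ are uniformly bounded on this sector. By Khintchine's inequality, $v\mapsto(F(\theta_jN)v)_j$ is bounded from $L^{p'}(\mu)$ to $L^{p'}(\mu;\ell^2)$. By duality,
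\[
\Big\|\sum_jF(\theta_jN)v_j\Big\|_{L^p(\mu)}\le C\Big\|\Big(\sum_j|v_j|^2\Big)^{1/2}\Big\|_{L^p(\mu)}.
\]
Combining this with \eqref{vj}, \eqref{mink} and \eqref{LP}, we get $\|N^\alpha(u-u_*)\|_p\le C\|\cG u\|_p$. Lemma \ref{smooth} with $\tau=1$ and $\theta=\theta_0$ gives $\|u_*\|_p+\|Nu_*\|_p\le C\|u\|_p$. Hence
\[
\|N^\alpha u\|_p\le C(\|u\|_p+\|\cG u\|_p),\quad u\in\cC.
\]
Since $N^\alpha$ is closed, the estimate extends to $D(G_p)$. Taking $u=\chi\varphi$ with $\varphi\in D(L_p)$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, A. Volberg, \emph{The Br\'ezis-Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{Bar} F. Bartaloni, \emph{Regularization and asymptotic behaviour of Ornstein-Uhlenbeck evolution operators in infinite dimension}, arXiv:2607.06745.

\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, \emph{Global $L^p$ estimates for degenerate Ornstein-Uhlenbeck operators}, Math. Z. 266 (2010), 789--816.

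\bibitem{BS} H. Br\'ezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CZ} Z.-Q. Chen, X. Zhang, \emph{Propagation of regularity in $L^p$-spaces for Kolmogorov type hypoelliptic operators}, arXiv:1706.02181.

\bibitem{Cow} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983), 267--283.

\bibitem{CNO} D. Cruz-Uribe, C. J. Neugebauer, V. Olesen, \emph{The one-sided minimal operator and the one-sided reverse H\"older inequality}, Studia Math. 116 (1995), 255--270.

\bibitem{DPL} G. Da Prato, A. Lunardi, \emph{Ornstein-Uhlenbeck operators with time periodic coefficients}, J. Evol. Equ. 7 (2007), 587--614.

\bibitem{FL} B. Farkas, A. Lunardi, \emph{Maximal regularity for Kolmogorov operators in $L^2$ spaces with respect to invariant measures}, J. Math. Pures Appl. 86 (2006), 310--321.

\bibitem{GLS} M. Geissert, L. Lorenzi, R. Schnaubelt, \emph{$L^p$-regularity for parabolic operators with unbounded time-dependent coefficients}, Ann. Mat. Pura Appl. 189 (2010), 303--333.

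\bibitem{GL} M. Geissert, A. Lunardi, \emph{Invariant measures and maximal $L^2$ regularity for nonautonomous Ornstein-Uhlenbeck equations}, J. Lond. Math. Soc. 77 (2008), 719--740.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton Univ. Press, 1983.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, \emph{Analysis in Banach Spaces, Vol. I}, Springer, 2016.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.

\bibitem{KKW} N. Kalton, P. Kunstmann, L. Weis, \emph{Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators}, Math. Ann. 336 (2006), 747--801.

\bibitem{KK} I. Kim, K.-H. Kim, \emph{On the second order derivative estimates for degenerate parabolic equations}, arXiv:1711.04081.

\bibitem{KP} N. V. Krylov, E. Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. 225 (2017), 1089--1126.

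\bibitem{Lun} A. Lunardi, \emph{On the Ornstein-Uhlenbeck operator in $L^2$ spaces with respect to invariant measures}, Trans. Amer. Math. Soc. 349 (1997), 155--169.

\bibitem{MvN} J. Maas, J. van Neerven, \emph{Boundedness of Riesz transforms for elliptic operators on abstract Wiener spaces}, J. Funct. Anal. 257 (2009), 2410--2475.

\bibitem{MMP} L. Marino, S. Menozzi, E. Priola, \emph{Poisson process and sharp constants in $L^p$ and Schauder estimates for a class of degenerate Kolmogorov operators}, arXiv:2107.06012.

\bibitem{MPRS} G. Metafune, J. Pr\"uss, A. Rhandi, R. Schnaubelt, \emph{The domain of the Ornstein-Uhlenbeck operator on an $L^p$-space with invariant measure}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 471--485.

\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

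\bibitem{Ryc} V. S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel-Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. 60 (1999), 237--257.

\bibitem{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem{Vuo} E. Vuorinen, \emph{Two-weight $L^p$-inequalities for dyadic shifts and the dyadic square function}, Studia Math. 237 (2017), 25--56.

\end{thebibliography}

\end{document}
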